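# On the Complexity of Dynamic Topological Logic with Finite Iterations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dynamic topological logic (DTL) combines linear temporal logic with the closure operator of a space on which a continuous map acts. If the map is iterated only finitely often, the logic is decidable by Kruskal's tree theorem. So are the expanding products of finite linear time with K4, S4, GL and Grz. Since 2006 these logics have been known not to be primitive recursive, but their exact complexity has remained open. We show that all of them are complete for the fast-growing class $\mathbf F_{\varphi_\omega(0)}$, far above $\mathbf F_{\varepsilon_0}$. The lower bound stores ordinals in unordered trees and processes them with machines whose errors can only add points. The same machines show that DTL over finite spaces is undecidable, which answers a recent question of Bezhanishvili et al.

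## 1 Introduction

A dynamical system consists of a space and a map that moves its points. Statements about such a system concern both where a point will go and which points are close to it. Dynamic topological logic [1, 13] expresses both in a propositional language. Over continuous maps the full logic is undecidable [12]. Gabelaia, Kurucz, Wolter and Zakharyaschev [11] showed that it becomes decidable if the number of iterations is finite but not bounded in advance. They obtained this from a result on *expanding products*, in which a transitive Kripke frame grows along a finite flow of time. We determine the complexity of these logics for linear time.

**Dynamic topological logic.** Formulae are built from variables $p$ by the grammar
$$\psi ::= p \mid \neg\psi \mid \psi\wedge\psi \mid \Diamond\psi \mid \mathsf X\psi \mid \psi\,\mathsf U\,\psi .$$
Here $\Diamond$ is closure or, in a frame, the usual diamond. The operators $\mathsf X$ and $\mathsf U$ follow the orbit of the current point. We abbreviate $\mathsf F\psi:=\top\,\mathsf U\,\psi$ and $\Diamond^+\psi:=\psi\vee\Diamond\psi$. The duals of $\mathsf F,\Diamond,\Diamond^+$ are $\mathsf G,\Box,\Box^+$.

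We consider four classes $\mathcal C$ of frames: transitive frames (K4), quasi-orders (S4), finite strict partial orders (GL) and finite partial orders (Grz). The logic of finite sequences of $\mathcal C$-frames, connected by monotone maps, is denoted $\mathrm{DTL}^{\rm fin}_{\mathcal C}$. Section 2 gives the semantics.

**Example 1.** Suppose that $\mathsf G\Box^+(p\to\mathsf Gp)$ holds for $p\in\{a,b,c\}$. The formula $\Diamond(a\wedge\Diamond b\wedge\Diamond c)$ says that the current point sees a small labelled tree. Once true, it stays true, because a monotone map carries the tree along. It can also become true spontaneously, because the next frame may contain new points. No formula distinguishes one copy of the tree from two. A model is thus a memory for unordered trees that may gain nodes and cannot count equal subtrees.

**Outline and results.** Section 2 shows that shortest models give bad sequences of labelled trees, compared by homomorphisms. Section 3 bounds the length of such sequences from above and below in terms of the Veblen ordinal $\Lambda=\varphi_\omega(0)$. Section 4 introduces *marking machines*, which can be forced to step through a long bad sequence despite their errors. Section 5 describes their runs by formulae. This yields our main result.

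**Theorem 2 (Finite iterations).** *For each $\mathcal C\in\{\mathrm{K4},\mathrm{S4},\mathrm{GL},\mathrm{Grz}\}$, satisfiability in $\mathrm{DTL}^{\rm fin}_{\mathcal C}$ is $\mathbf F_\Lambda$-complete. Hardness holds already if $\mathsf F$ and $\Diamond^+$ are the only modalities. In particular, the following are $\mathbf F_\Lambda$-complete:*

- *DTL with finite iterations over arbitrary topological spaces;*
- *the expanding product of finite linear orders, strict or reflexive, with $\mathcal C$.*

One can also make space finite and let time be infinite. Bezhanishvili, Bussi, Ciancia, Fernández-Duque and Gabelaia [3, Question 6.3] ask whether DTL is decidable over finite spaces, and over finite Grz (that is, finite $T_0$) spaces. Both answers are negative.

**Theorem 3 (Finite spaces).** *With unbounded iteration, satisfiability of DTL over finite topological spaces is $\Sigma^0_1$-complete. The same holds over finite $T_0$ spaces.*

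**Related work.** The previous lower bound [11] is a reduction from reachability in lossy channel systems, which is $\mathbf F_{\omega^\omega}$-complete [5]. Recent work on expanding products [6] still records only that they are decidable and not primitive recursive. We know of no earlier upper bound. Our small-model argument follows the selection method of [11], with homomorphisms in place of Kruskal's embeddings. The colouring of time in Section 5 is a variant of the chessboard technique used there.

Our lower bound grows out of the work of Decker and Thoma [8] on Freeze LTL and nested counter systems, from which we take three ideas:

- the ordinal parameter of a Hardy computation is kept in an unordered tree;
- the tree is processed by depth-first traversals with markers, whose errors all go in one direction;
- a temporal formula describes lossy runs in reverse.

Their trees have bounded depth and can count, and they reach $\mathbf F_{\varepsilon_0}$. Balasubramanian and Schmidt [2] repaired a step of that construction and gave tight bounds for a variant with resets. We use no theorem from either paper. We also run the Hardy computation in one direction only. The inverse computation is replaced by a shrinking budget, which adapts Mayr's technique [14] for forcing an error-free round in a lossy machine.

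Maximal order types of trees under homomorphism orders were computed by Friedman and Weiermann [10], Chopra and Pakhomov [7] and Smirnov [20]. The appearance of Veblen functions for such orders is therefore known. We need effective bounds that account for the sizes of the trees, and we prove them directly. The tools are residuals [15, 17], ordinal norms [4] and Friedman's method of slowing down descending sequences (see [19]).

## 2 Semantics and Small Models of $\mathrm{DTL}^{\rm fin}$

**Semantics.** A *$\mathcal C$-model of length $m$* consists of frames $(W_i,R_i)\in\mathcal C$ with valuations $V_i$ for $0\le i\le m$, and maps $f_i:W_i\to W_{i+1}$ for $i<m$. The maps are *monotone*: $xR_iy$ implies $f_i(x)R_{i+1}f_i(y)$. Write $f_{i,j}:W_i\to W_j$ for their composite. Boolean connectives are interpreted as usual, and
$$
\begin{array}{lcl}
(i,x)\models p &\Leftrightarrow& x\in V_i(p),\\
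(i,x)\models\Diamond\psi &\Leftrightarrow& (i,y)\models\psi\text{ for some }y\text{ with }xR_iy,\\
(i,x)\models\mathsf X\psi &\Leftrightarrow& i<m\text{ and }(i+1,f_i(x))\models\psi,\\
(i,x)\models\psi\,\mathsf U\,\chi &\Leftrightarrow& \text{for some }j\in[i,m],\ (j,f_{i,j}(x))\models\chi\\
&&\text{and }(k,f_{i,k}(x))\models\psi\text{ for all }i\le k<j.
\end{array}
$$
A formula is *satisfiable* if it holds at some $(0,x)$ in some model.

A model is *expanding* if each frame is an induced subframe of the next and the maps are inclusions. These are the models of the expanding products over finite linear time. The temporal diamond of the product is $\mathsf{XF}$ for strict time and $\mathsf F$ for reflexive time.

DTL with finite iterations coincides with $\mathrm{DTL}^{\rm fin}_{\rm S4}$ (cf. [11]). Indeed, for a fixed bound on the iterations, a formula unfolds into one with $\Diamond$ and $\mathsf X$ only. Every such formula that is satisfiable in a space with a continuous map is satisfiable in a finite one [1], that is, in a finite quasi-order with a monotone map. Conversely, an S4-model becomes a single dynamical system by taking the disjoint union of its frames, with the identity map on the last one.

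**Small models.** Trees and forests are finite, unordered and node-labelled, and $|t|$ is the number of nodes of $t$. We write $s\le t$ if some map from the nodes of $s$ to those of $t$ preserves labels and the proper-ancestor relation. The map need not be injective. A sequence $t_0,\dots,t_m$ is *bad* if $t_i\not\le t_j$ for all $i<j$.

**Proposition 4.** *Let $\Phi$ have size $n$, and put $c=(n+1)^{n+1}$ and $c_i=c(1+nc)^i$. If $\Phi$ has a $\mathcal C$-model, then for some $m$:*

1. *$\Phi$ has an expanding $\mathcal C$-model of length $m$ with $|W_i|\le c_i$;*
2. *there is a bad sequence $t_0,\dots,t_m$ of trees over $2^{1+2^n}$ labels with $|t_i|\le c_i$.*

The idea is to rebuild a shortest model from trees of clusters. A homomorphism from an earlier tree into a later one would then allow us to skip the instants in between. Appendix A gives the proof. In particular, expanding models and general models satisfy the same formulae.

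## 3 Bad Sequences of Labelled Trees

Let $\varphi_0(\beta)=\omega^\beta$, and let $\varphi_{k+1}$ enumerate the fixed points of $\varphi_k$. Then $\varepsilon_0=\varphi_1(0)$ and $\Lambda=\sup_k\varphi_k(0)$. Every ordinal below $\Lambda$ is uniquely a finite non-increasing sum of powers of $\omega$. Each such power $\pi$ equals $\varphi_k(\beta)$ for a unique pair $k\in\mathbb N$, $\beta<\pi$ [18]. Applied hereditarily, this gives *normal forms*.

We use the standard fundamental sequences. Put $\Lambda[x]=\varphi_x(0)$. For limit ordinals in normal form, with $\pi$ the last summand and $\lambda$ a limit, put
$$
\begin{aligned}
(\gamma+\pi)[x]&=\gamma+\pi[x], & \varphi_k(\lambda)[x]&=\varphi_k(\lambda[x]),\\
\varphi_0(\beta+1)[x]&=\omega^\beta\cdot(x+1), & \varphi_{k+1}(0)[x]&=\varphi_k^{x+1}(0),\\
\varphi_{k+1}(\beta+1)[x]&=\varphi_k^{x+1}(\varphi_{k+1}(\beta)+1).
\end{aligned}
$$
The Hardy functions are given by $H^0(x)=x$, $H^{\alpha+1}(x)=H^\alpha(x+1)$ and $H^\lambda(x)=H^{\lambda[x]}(x)$. The fast-growing functions are $F_\alpha=H^{\omega^\alpha}$, so $F_\Lambda=H^\Lambda$.

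The complexity classes are defined as in [16]. The class $\mathscr F_{<\alpha}$ consists of the functions computable in time bounded by a fixed iterate of some $F_\beta$ with $\beta<\alpha$. The class $\mathbf F_\alpha$ consists of the problems decidable in time $F_\alpha(p(n))$ for some $p\in\mathscr F_{<\alpha}$. Hardness refers to many-one reductions in $\mathscr F_{<\alpha}$. The class $\mathscr F_{<\Lambda}$ contains the elementary functions and is closed under composition.

**Upper bound.** Avoiding a given tree confines the rest of a bad sequence to a simpler ordering. These orderings can be measured by ordinals below $\Lambda$. Appendix B derives the following from this.

**Proposition 5.** *For every elementary function $g$ there is an elementary function $p$ with the following property. If $t_0,\dots,t_m$ is a bad sequence of trees over at most $g(n)$ labels and $|t_i|\le g(n+i)$, then $g(n+m)\le F_\Lambda(p(n))$.*

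**Lower bound.** An encoding of ordinals must cope with the fact that $\le$ cannot count equal summands. We distinguish summands by height instead.

**Proposition 6.** *For every $n$ there is a bad sequence $t_0,\dots,t_s$ over $n+2$ labels with $s\ge F_\Lambda(n)$. The tree $t_{\min(i,s)}$ is computable from $n$ and $i$ in time elementary in $n+i$.*

*Proof.* We define forests $e(\alpha)$ with labels in $\mathbb N\cup\{\sharp\}$. For $\pi=\varphi_k(\beta)$ in normal form, let $t(\pi)$ be a root labelled $k$ above $e(\beta)$. For $\alpha=\pi_1+\dots+\pi_l$ in normal form, the forest $e(\alpha)$ has $l$ trees. Its $i$-th tree is $t(\pi_i)$ below a path of $\sharp$-nodes, and this path has as many nodes as the first $i-1$ trees together. Thus each tree is taller than all earlier ones. The size of $e(\alpha)$ is at most exponential in the length of the normal form.

We show by induction on $\alpha$ that $e(\alpha)\le e(\gamma)$ implies $\alpha\le\gamma$. Let $\gamma=\pi_1'+\dots+\pi'_{l'}$.

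First, suppose the $i$-th tree of $e(\alpha)$ maps into the $j$-th tree of $e(\gamma)$, and let $\pi_i=\varphi_k(\beta)$. The root of $t(\pi_i)$ goes to the root of $t(\varphi_k(\delta))$ for a subterm $\varphi_k(\delta)$ of $\pi'_j$. Then $e(\beta)\le e(\delta)$, so $\beta\le\delta$ by induction. Hence $\pi_i\le\varphi_k(\delta)\le\pi_j'$.

Now suppose $\alpha>\gamma$, and let $i$ be the first position at which the sums differ. The first $i-1$ trees of the two forests coincide, and they are too low to receive the $i$-th tree of $e(\alpha)$. That tree therefore maps into a tree with index $j\ge i$. So $\pi_i'$ exists and $\pi_i\le\pi_j'\le\pi_i'$, contradicting $\alpha>\gamma$.

Finally, evaluate $H^{\varphi_n(0)+n}(0)=F_\Lambda(n)$ by the steps $(\alpha+1,x)\to(\alpha,x+1)$ and $(\lambda,x)\to(\lambda[x],x)$. This gives ordinals $\alpha_0>\dots>\alpha_s=0$. Exactly $F_\Lambda(n)$ steps are of the first kind, so $s\ge F_\Lambda(n)$. After $i$ steps we have $x\le i$, and a step multiplies the length of the normal form by at most $x+2$. So $\alpha_i$ is computable in elementary time, and it involves only $\varphi_0,\dots,\varphi_n$. Let $t_i$ be a $\sharp$-root above $e(\alpha_i)$. Since $t_i\le t_j$ implies $e(\alpha_i)\le e(\alpha_j)$, the sequence is bad. ∎

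## 4 Marking Machines

Fix a finite set $\Sigma$ of labels. A *store* is a set $U$ with a root $r\in U$, a transitive relation $\prec$, and a set $U_a\subseteq U$ of *$a$-points* for each $a\in\Sigma$. A *homomorphism* of stores preserves the root, $\prec$ and labels. For $Y\subseteq U$ put
$$\langle a\rangle Y=\{u : u\prec v\text{ for some }v\in Y\cap U_a\}.$$

A *marking machine* has finitely many states, including an initial state $q_0$, and finitely many registers. Registers hold sets of points. One register, $O$, is never written. *Terms* $\theta$ are built from registers and $\emptyset$ by $\cup$, $\cap$ and $\langle a\rangle$. Each non-halting state carries one of three instructions:
$$A:=\theta;\ \mathbf{goto}\ q',\qquad \mathbf{push}_a\,A;\ \mathbf{goto}\ q',\qquad \mathbf{if}\ r\in\theta\ \mathbf{goto}\ q'\ \mathbf{else}\ q''.$$

A *configuration* consists of a state, a store and the contents of the registers. A *run* is a sequence of configurations, starting in $q_0$ with $r\in O$, together with a homomorphism from each store to the next. We use the same name for a point and its images. Each step follows the current instruction, subject to these conditions:

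- After $A:=\theta$, the register $A$ includes the old value of $\theta$.
- After $\mathbf{push}_a\,A$, each point previously in $A$ has an $a$-point among its $\prec$-successors that is now in $A$.
- A test is evaluated exactly, in the old configuration.
- Every register that is not written includes its old content.

So points can be gained at any time, both by the store and by the registers.

A *tree run* is a run on one fixed finite tree, with identity homomorphisms and $\prec$ the proper-ancestor relation, in which all register contents are closed under ancestors. When constructing tree runs we take $O=\{r\}$, execute assignments exactly and leave unwritten registers unchanged. This preserves closure under ancestors, so only the pushes require a choice.

**Theorem 7.** *Fix a deterministic Turing machine $\mathcal M$. From a word $w$ and a number $n$ one can compute, in time elementary in $|w|+n$, a marking machine $\mathcal N$ such that:*

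1. *if $\mathcal M$ accepts $w$ within $F_\Lambda(n)$ steps, then $\mathcal N$ has a halting tree run;*
2. *if $\mathcal M$ does not accept $w$, then $\mathcal N$ has no halting run.*

The machine keeps a set of trees in a register $S$. In each stage it replaces every tree $e_j$ found there by the next tree $e_{j+1}$ of a given sequence, and it halts when $S$ is empty. Errors cannot destroy a tree, so an infinite sequence prevents halting. If the sequence is finite and bad, an error-free run never finds an earlier tree again, and it halts. The rest of this section gives the proof.

**Counters.** Reserve a label $\mathsf c$. The *value* of a register $C$ is the supremum, in $\mathbb N\cup\{\infty\}$, of the lengths $k$ of chains $r\prec u_1\prec\dots\prec u_k$ of $\mathsf c$-points with $u_k\in C$. It is $0$ if there is no such chain.

The value is positive exactly if $r\in\langle\mathsf c\rangle C$. We *increment* by $C:=C\cup O;\ \mathbf{push}_{\mathsf c}\,C$ and *decrement* by $C:=\langle\mathsf c\rangle C$. In every run, zero tests are exact, and after each operation every counter has at least its intended value. On a tree with a sufficiently long $\mathsf c$-path below the root, counters can be simulated exactly by initial segments of that path.

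A *transfer* from $C$ to $C'$ tests that $C$ is positive, decrements $C$ and increments $C'$. It never lowers the sum of the two values. To *move* $C$ to $C'$ is to repeat transfers until the test fails. Using two auxiliary counters, repeated doubling implements $K:=2^K$. Whenever this routine terminates, its result is at least the intended one.

**Finding and building trees.** A register $S$ *contains* a tree $e$ if $r\in S$ and there is a label-preserving map from the nodes of $e$ into $S$ that turns the proper-ancestor relation into $\prec$ and sends the root of $e$ to a $\prec$-successor of $r$.

For trees $e_0,\dots,e_l$ we define a *prepared tree*. Below its root $r$ hang a long $\mathsf c$-path and a copy of each $e_j$. The root and the nodes of these copies are the *main nodes*. Below each main node $u$ hangs a complete binary tree with nodes $(u,z)$, for $z\in\{\mathsf x,\mathsf y\}^+$ with $|z|\le\max_j|e_j|$. The node $(u,z)$ is labelled by the last letter of $z$. The labels $\mathsf c,\mathsf x,\mathsf y$ do not occur in the $e_j$.

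**Lemma 8.** *For each tree $e$ one can compute in polynomial time two test-free instruction sequences, $\mathrm{match}(e)$ and $\mathrm{build}(e)$. Their instructions come from a finite set depending only on $\Sigma$. They write only to scratch registers, to $P$, and, by $T:=T\cup P$, to $T$. Moreover:*

1. *In every run, if $S$ contains $e$ before $\mathrm{match}(e)$, then $r\in P$ afterwards. If $r\in P$ before $\mathrm{build}(e)$, then $T$ contains $e$ afterwards.*
2. *On the prepared tree, let $S$ consist of main nodes. Then $\mathrm{match}(e_j)$ can be executed in a tree run so that it leaves $T$ unchanged and ends with $P=\{r\}$ if $S$ contains $e_j$, and with $P=\emptyset$ otherwise.*
3. *On the prepared tree, $\mathrm{build}(e_j)$ can be executed from $P=\{r\}$ so that it adds to $T$ only $r$ and nodes of the copy of $e_j$. From $P=\emptyset$ it can be executed so that it adds nothing.*

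*These statements remain true if counter instructions are interleaved.*

The proof is in Appendix C.

**The program.** Take the sequence of Proposition 6 and put $e_j=t_{\min(j,s)}$. If $\mathcal M$ accepts $w$ after exactly $l$ steps, we end the sequence with $e_l$. Otherwise it is infinite. Whenever $e_{j+1}$ exists, *block $j$* is $\mathrm{match}(e_j)$ followed by $\mathrm{build}(e_{j+1})$.

Block $j$, and whether it exists, can be computed in time elementary in $|w|+n+j$. Minsky machines simulate Turing machines with elementary overhead. We can therefore construct a deterministic Minsky machine $\mathcal G$, with counters $C_1,\dots,C_d$ initially zero, that emits the instructions of blocks $0,1,2,\dots$ in order and halts if there is no further block. We can also choose $b_0\geq 1$, elementary in $|w|+n$, with the following property. For $b_{j+1}=2^{b_j}$, the sum of the counters of $\mathcal G$ stays below $b_j$ until block $j$ is complete.

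To *run $\mathcal G$ with budget $B$* is to simulate $\mathcal G$ from its initial state and execute each instruction it emits. An increment of $C_j$ becomes a transfer from $B$ to $C_j$, and a decrement becomes a transfer back. The simulation stops when $\mathcal G$ halts, or when a transfer from $B$ is due and $B$ is zero. The machine $\mathcal N$ is as follows.

```
P := O;  build(e_0);  S := T;  increment K  b_0 times
while r ∈ S do                              (a stage)
    T := ∅;  B := K
    while B + C_1 + ... + C_d > 0 do        (a round)
        move C_1, ..., C_d to B
        decrement B
        run G with budget B
    S := T;  K := 2^K
halt
```

The condition of the inner loop is the single test $r\in\langle\mathsf c\rangle(B\cup C_1\cup\dots\cup C_d)$.

**Proof of Theorem 7(2).** Here the sequence $(e_j)$ is infinite. Suppose there is a halting run. We show that at the start of stage $i$, the register $S$ contains $e_i$ and $K$ has value at least $b_i$. Then the outer test always succeeds, which is a contradiction. For $i=0$ the claim follows from Lemma 8(1).

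Assume the claim for $i$. Let $\sigma$ be the sum of the values of $B,C_1,\dots,C_d$. Within a round these counters are written only by transfers and by one decrement, so a round lowers $\sigma$ by at most one. The inner loop starts with $\sigma\ge b_i$ and ends with $\sigma=0$.

Consider the last round that starts with $\sigma\ge b_i$. It must start with $\sigma=b_i$ and end with $\sigma=b_i-1$. Hence none of these counters exceeds its intended value during that round. The round therefore simulates $\mathcal G$ correctly, from zero counters and with budget $b_i-1$, and so it executes block $i$ completely.

No round writes to $S$, so $S$ still contains $e_i$ at this point. By Lemma 8(1), $T$ then contains $e_{i+1}$. The remaining instructions of the inner loop can only enlarge $T$, however faulty the other rounds are. The last line of the stage establishes the claim for $i+1$. ∎

**Proof of Theorem 7(1).** Now $l\le F_\Lambda(n)\le s$, so $e_0,\dots,e_l$ is bad. Run $\mathcal N$ on the prepared tree, with all registers except $O$ initially empty. Use exact counters and the choices of Lemma 8(2) and (3). Every round terminates because $\mathcal G$ halts, and so every stage terminates.

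We claim that in stage $i$ the register $S$ holds only $r$ and nodes of copies of trees $e_j$ with $j\ge i$. This is true for $i=0$. If $S$ contains a tree $e_k$, then $e_k$ maps into a single copy, so $e_k\le e_j$ for some $j\ge i$. Badness gives $k\ge i$. Thus only blocks $k\ge i$ add anything to $T$, whether they are completed or not. They add only $r$ and nodes of the copy of $e_{k+1}$. This proves the claim for $i+1$.

There is no block $k\ge l$, so the machine halts after stage $l$ at the latest. A finite $\mathsf c$-path suffices for this run. ∎

## 5 From Marking Machines to DTL

**The formula.** For a machine $\mathcal N$ we use variables $\nu$ and $b$, a variable $a$ for each label, and a variable $m_A$ for each register or state $A$. Points satisfying $\nu$ represent points of the store. The others separate them, which makes reflexivity of the frame irrelevant. Put
$$\langle a\rangle\psi:=\Diamond^+(\neg\nu\wedge\Diamond^+(\nu\wedge a\wedge\psi)),\qquad \mathrm{all}(\psi):=\Box^+(\nu\to\psi).$$

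The current and next contents of $A$ are described by formulae $\mathrm{cur}(A)$ and $\mathrm{nxt}(A)$. In the *$\mathsf X$-version* they are $m_A$ and $\mathsf Xm_A$. In the *$\mathsf F$-version*, the variable $b$ colours the instants, and a point belongs to a register if it sees a suitable marker:
$$
\begin{aligned}
\mathrm{cur}(A)&:=\Diamond^+\big((b\wedge\mathsf F(b\wedge m_A))\vee(\neg b\wedge\mathsf F(\neg b\wedge m_A))\big),\\
\mathrm{nxt}(A)&:=\Diamond^+\big((b\wedge\mathsf F(\neg b\wedge m_A))\vee(\neg b\wedge\mathsf F(b\wedge m_A))\big).
\end{aligned}
$$
A term $\theta$ becomes a formula $\hat\theta$ by reading $A,\emptyset,\cup,\cap$ as $\mathrm{cur}(A),\bot,\vee,\wedge$.

For a non-halting state $q$, let $\mathrm{step}_q$ be the conjunction of $\mathrm{all}(\mathrm{cur}(A)\to\mathrm{nxt}(A))$ for all registers $A$ not written at $q$, and of the following formula:
$$
\begin{array}{ll}
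\mathrm{all}(\hat\theta\to\mathrm{nxt}(A))\wedge\mathrm{nxt}(q') &\text{for an assignment},\\
\mathrm{all}(\mathrm{cur}(A)\to\langle a\rangle\mathrm{nxt}(A))\wedge\mathrm{nxt}(q') &\text{for a push},\\
(\hat\theta\to\mathrm{nxt}(q'))\wedge(\neg\hat\theta\to\mathrm{nxt}(q'')) &\text{for a test}.
\end{array}
$$
Finally, let
$$
\begin{aligned}
\Phi_{\mathcal N}:={}&\nu\wedge\mathrm{cur}(O)\wedge\mathrm{cur}(q_0)\wedge\mathsf G\bigwedge_q(\mathrm{cur}(q)\to\mathrm{step}_q)\\
&\wedge\ \mathsf G\Box^+\!\!\bigwedge_{\chi\in\Sigma\cup\{\nu,\neg\nu\}}\!\!(\chi\to\mathsf G\chi)\ \wedge\ \mathsf G\big((b\to\Box^+b)\wedge(\neg b\to\Box^+\neg b)\big).
\end{aligned}
$$

**Lemma 9.** *In either version, every model of $\Phi_{\mathcal N}$ of finite or infinite length yields a halting or infinite run whose stores are subsets of its frames. A model of finite length yields a halting run.*

*Proof.* Let $\Phi_{\mathcal N}$ hold at $(0,r)$. Say that $x$ *sees* $y$ at time $i$ if $x=y$ or $xR_iy$. The store at time $i$ consists of the $\nu$-points seen by the image of $r$, with labels given by the variables. Put $x\prec y$ if $x$ sees a $\neg\nu$-point that sees $y$. This relation is transitive, and the formula $\langle a\rangle\psi$ defines the operation $\langle a\rangle$ on the store. Since $\nu$, $\neg\nu$ and the labels persist, the maps of the model are homomorphisms of stores.

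We select instants $0=i_0<i_1<\cdots$. In the $\mathsf X$-version put $i_j=j$. In the $\mathsf F$-version take the first instants of the maximal intervals on which $b$ is constant along the orbit of $r$. Then the following holds for every store point $x$:

$(*)$ If $\mathrm{nxt}(A)$ holds at $x$ at time $i_j$, then $i_{j+1}$ exists and $\mathrm{cur}(A)$ holds at $x$ at time $i_{j+1}$.

This is clear for the $\mathsf X$-version. For the $\mathsf F$-version assume, by symmetry, that $b$ holds at $r$ at time $i_j$. All points seen by $r$ have the colour of $r$. So $x$ sees a point $y$ that satisfies $\neg b\wedge m_A$ at some later time $i$. Then $r$ has colour $\neg b$ at time $i$, so $i_{j+1}$ exists and $i_{j+1}\le i$. At time $i_{j+1}$ the point $x$ still sees $y$, and $y$ satisfies $\neg b\wedge\mathsf F(\neg b\wedge m_A)$. This proves $(*)$.

Let configuration $j$ have the store at time $i_j$, with register contents given by $\mathrm{cur}$. Its state $q_j$ is determined by following the instructions from $q_0$. By induction and $(*)$, the root satisfies $\mathrm{cur}(q_j)$ at time $i_j$. If $q_j$ is not halting, then $\mathrm{step}_{q_j}$ and $(*)$ show that configuration $j+1$ exists and is a legal successor. ∎

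**Lemma 10.** *If $\mathcal N$ has a halting tree run, then the $\mathsf F$-version of $\Phi_{\mathcal N}$ has an expanding $\mathcal C$-model, for each of the four classes.*

*Proof.* Let the run have configurations $0,\dots,l$. We use instants $0,\dots,l$, with $b$ true everywhere at even instants and nowhere at odd ones. The nodes of the tree satisfy $\nu$ and their labels. Subdivide each edge by a $\neg\nu$-point.

For each node $u$ that is in register $A$ in configuration $j$, attach to $u$ a new $\neg\nu$-leaf. This marker exists from time $\max(j-1,0)$ on, and it satisfies $m_A$ exactly at time $j$. Attach a marker for the state of configuration $j$ to $r$ in the same way. Order each frame by the ancestor relation, strictly for K4 and GL and reflexively for S4 and Grz.

At time $i$ only markers with $j\le i+1$ exist. Hence $\mathrm{cur}$ detects exactly those with $j=i$, and $\mathrm{nxt}$ exactly those with $j=i+1$. Register contents are closed under ancestors. So, on the nodes, these formulae define the contents in configurations $i$ and $i+1$, and at $r$ they define the states. All conjuncts of $\Phi_{\mathcal N}$ follow. ∎

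**Finite spaces.** A finite space with a continuous map is a finite quasi-order with a monotone map. We regard it as a model of infinite length in which all frames, valuations and maps are the same. The $T_0$ spaces are the partial orders.

*Proof of Theorem 3.* Finite models can be enumerated and checked, so both problems are in $\Sigma^0_1$. For hardness, let $\mathcal G$ be any deterministic Minsky machine with counters $C_1,\dots,C_d$, started at zero. Let $\mathcal N$ repeat the following forever: move $B$ to $C_1$, move $C_1,\dots,C_d$ to $B$, and run $\mathcal G$ with budget $B$. If the budget runs out, $\mathcal N$ enters a non-halting sink state. Let $q_0$ be visited exactly at the start of each repetition. Using the $\mathsf X$-version, put
$$\Psi:=\Phi_{\mathcal N}\wedge\mathsf G\bigwedge_{q\ne q'}\neg(m_q\wedge m_{q'})\wedge\mathsf{GF}\,m_{q_0}.$$

Suppose $\mathcal G$ halts. Start $\mathcal N$ on a finite $\mathsf c$-path with a sufficiently large value in $B$. With exact counters we obtain an ultimately periodic tree run that visits $q_0$ infinitely often. For each of its finitely many configurations take a copy of the subdivided path, ordered reflexively. Mark the nodes and their labels as before, let the variables $m_A$ record the configuration, and make $b$ false. Map each copy identically to the copy for the next configuration. This is a finite partial order with a monotone map, and it satisfies $\Psi$.

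Conversely, suppose $\Psi$ holds in a space with $k$ points. Lemma 9 gives an infinite run, and the two additional conjuncts ensure that it visits $q_0$ infinitely often. Every repetition finds each counter to be zero at some moment. A value $\infty$ would persist forever, so all values are finite. They are then at most $k$, because a chain with a repeated point can be pumped.

The counters are written only by transfers. Their sum therefore never decreases from one completed transfer to the next, and it is eventually constant. A repetition after that point simulates $\mathcal G$ exactly, starting from zero counters. It does not end in the sink, so $\mathcal G$ halts. ∎

## 6 Conclusion

We can now prove Theorem 2.

For the upper bound, let $\Phi$ have size $n$. For $m=0,1,\dots$, search exhaustively for a model as in Proposition 4(1), and accept if there is one. Reject as soon as there is no bad sequence as in Proposition 4(2). Since prefixes of bad sequences are bad, this procedure is correct. Its running time is elementary in $n+m^*$, where $m^*$ is the largest index for which such a bad sequence exists. Apply Proposition 5 with an increasing elementary $g$ that bounds the number of labels, the sizes and the running time. It shows that $m^*$ exists and that the time is at most $F_\Lambda(p(n))$ for an elementary $p$.

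For the lower bound, let $\mathcal M$ decide a problem in time $F_\Lambda(p(|w|))$ with $p\in\mathscr F_{<\Lambda}$. Given $w$, compute $n=p(|w|)$, the machine $\mathcal N$ of Theorem 7, and the $\mathsf F$-version of $\Phi_{\mathcal N}$. This reduction lies in $\mathscr F_{<\Lambda}$. By Lemmas 9 and 10, the formula is satisfiable if and only if $\mathcal M$ accepts $w$. Its only modalities are $\mathsf F$, $\Diamond^+$ and their duals, so it is available in every logic named in the theorem. ∎

The logics of Theorem 2 thus sit at an ordinal far above $\varepsilon_0$, but far below the small Veblen ordinal associated with Kruskal's theorem [15]. Since formulae in $\Diamond$ and $\mathsf X$ are satisfiable in the plane whenever they are satisfiable at all [9], the result also covers finitely iterated continuous maps on $\mathbb R^2$.

Gabelaia et al. also proved decidability for tree-like flows of time. Our lower bound does not cover that case, because $(*)$ needs all markers to survive to the same next instant. The exact complexity for tree-like time remains open.

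## A Small Models

We prove Proposition 4. Take a $\mathcal C$-model of $\Phi$ of least length $m$. The *type* $\tau_i(x)$ is the set of subformulae of $\Phi$ that hold at $(i,x)$. Types respect the Boolean connectives and satisfy:

- (a) $\Diamond\psi\in\tau_i(x)$ iff $\psi\in\tau_i(y)$ for some $y$ with $xR_iy$.
- (b) $\mathsf X\psi\in\tau_i(x)$ iff $i<m$ and $\psi\in\tau_{i+1}(f_i(x))$.
- (c) $\psi\,\mathsf U\,\chi\in\tau_i(x)$ iff either $\chi\in\tau_i(x)$, or $\psi\in\tau_i(x)$, $i<m$ and $\psi\,\mathsf U\,\chi\in\tau_{i+1}(f_i(x))$.

Conversely, since time is finite, any assignment of types with these properties describes truth in the model obtained by reading off the variables.

**Finite frames.** For GL and Grz the frames are already finite. For K4 and S4, let $x\sim_i y$ if $\tau_i(x)=\tau_i(y)$ and, when $i<m$, also $f_i(x)\sim_{i+1}f_i(y)$. By downward induction each $\sim_i$ has finite index. Equip the quotient with the transitive closure of $\{([x],[y]):xR_iy\}$.

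The induced maps are monotone, reflexivity is preserved, and (b) and (c) are inherited. Condition (a) also holds: if $xR_iy$ and $\psi$ or $\Diamond\psi$ holds at $y$, then $\Diamond\psi$ holds at $x$, and this propagates along the transitive closure. So we may assume that all frames are finite.

**Trees of clusters.** A *cluster* is a single irreflexive point or a non-empty set of mutually related reflexive points. A *cluster tree* is a finite tree of clusters in which each point is also related to all points of the descendant clusters.

For $y\in W_i$ we define a cluster tree $B_i(y)$ made of copies of points of $W_i$, which keep their types. Let $C(y)=\{z:yR_iz\text{ and }zR_iy\}$. The root cluster contains $y$ and one witness from $C(y)$ for each $\Diamond\psi\in\tau_i(y)$ that has a witness there. It is reflexive exactly if $y$ is.

For each remaining $\Diamond\psi\in\tau_i(y)$, choose a witness $z$ such that $\psi$ fails at all points strictly above $z$, that is, at all $z'$ with $zR_iz'$ but not $z'R_iz$. Such a witness exists by finiteness. Attach $B_i(z)$ as a child of the root cluster.

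Along a branch the chosen points ascend strictly, so the formulae $\psi$ for which they were chosen are distinct. The depth and the branching are therefore at most $n$, and clusters have at most $n+1$ points. Thus $|B_i(y)|\le c$. The map sending copies to their originals is monotone. All points of a cluster satisfy the same diamonds, so $B_i(y)$ satisfies (a).

Now we define cluster trees $G_i$ with monotone maps $\pi_i:G_i\to W_i$, and we type $g\in G_i$ by $\tau_i(\pi_i(g))$. Let $G_0=B_0(x)$, where $(0,x)\models\Phi$. To obtain $G_{i+1}$, start with $G_i$ and $\pi_{i+1}=f_i\circ\pi_i$. For each $g\in G_i$ and each $\Diamond\psi\in\tau_{i+1}(\pi_{i+1}(g))$, choose a witness $z\in W_{i+1}$. Attach a fresh copy of $B_{i+1}(z)$ as a child of the cluster of $g$, and extend $\pi_{i+1}$ by sending copies to originals.

By transitivity $\pi_{i+1}$ is monotone, and so (a) holds. Conditions (b) and (c) hold because $\pi_{i+1}=f_i\circ\pi_i$ on $G_i$. Every cluster is copied from a frame in $\mathcal C$, so $G_i\in\mathcal C$. Moreover, $G_i$ is an induced subframe of $G_{i+1}$, and $|G_{i+1}|\le(1+nc)|G_i|$. This proves part 1.

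**Badness.** Let $t_i$ be the tree of clusters of $G_i$. Label each cluster by the set of types occurring in it and by whether it is reflexive. There are at most $2^{1+2^n}$ labels.

Suppose $t_i\le t_j$ with $i<j$. Send each point of $G_i$ to a point of the same type in the image of its cluster. This gives a monotone, type-preserving map $h:G_i\to G_j$. If $i>0$, the sequence $G_0,\dots,G_{i-1},G_j,\dots,G_m$, joined by the restriction of $h$, satisfies (a)–(c). If $i=0$, then $\Phi$ belongs to the type of a point of $G_j$, and we use $G_j,\dots,G_m$. In both cases $\Phi$ has a shorter model, a contradiction. This proves part 2. ∎

## B The Length of Bad Sequences

We prove Proposition 5 by turning a bad sequence into a descending sequence of ordinals.

### B.1 Residuals

An *expression* $E$ is a finite, possibly empty, formal sum of terms $\mathrm{For}_k(E')$, where $k\in\mathbb N$ and $E'$ is an expression. A sum denotes the disjoint union of the quasi-orders denoted by its terms.

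The elements of $\mathrm{For}_k(E')$ are the possibly empty forests in which each node either has a label in $\{1,\dots,k\}$ or is a leaf with an *entry* from $E'$. They are ordered as in Section 2, where a leaf with entry $x$ must go to a leaf with an entry $x'\ge x$. The size $|x|$ of such a forest is its number of nodes plus the sizes of its entries.

Let $\#E$ be the number of occurrences of $\mathrm{For}$ in $E$. Put $o(\mathrm{For}_k(E'))=\varphi_k(o(E')+1)$, and extend $o$ to sums by the natural sum $\oplus$. Then $o(E)<\Lambda$.

**Lemma 11.** *For each $x\in E$ there are an expression $E/x$ and a map $\rho_x:\{y\in E:x\not\le y\}\to E/x$ such that:*

1. *$|\rho_x(y)|\le|y|$, and $\rho_x(y)\le\rho_x(y')$ implies $y\le y'$;*
2. *$o(E/x)<o(E)$;*
3. *$\#(E/x)\le\#E\cdot(1+|x|)$, and the largest index $k$ does not increase.*

*Proof.* We use induction on $|x|$. For a single term $E=\mathrm{For}_k(E')$ we prove the stronger bound $\#(E/x)\le\#E\cdot|x|$. The statement for sums then follows by replacing the term that contains $x$, and letting $\rho_x$ be the identity on the other terms. For a single term, $o(E)$ is an infinite power of $\omega$, so the ordinals below it are closed under $\oplus$.

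*Case 1: $x$ consists of $j\neq1$ trees $x_1,\dots,x_j$.* Then $x\not\le y$ exactly if $x_i\not\le y$ for some $i$. Put $E/x=E/x_1+\dots+E/x_j$, and send $y$ to $\rho_{x_i}(y)$ for the least such $i$. All claims follow from the induction hypothesis. For $j=0$, both the domain and $E/x$ are empty.

*Case 2: $x$ is a single leaf with entry $x'$.* If $x\not\le y$, then no entry of $y$ lies above $x'$. Put $E/x=\mathrm{For}_k(E'/x')$ and apply $\rho_{x'}$ to all entries. Claims 1 and 2 follow by induction. Also $\#(E/x)\le1+\#E'\cdot(1+|x'|)\le\#E\cdot|x|$.

*Case 3: $x$ has a root labelled $a$ above a forest $x'$.* Put
$$E/x=\mathrm{For}_{k-1}(E'+E/x').$$
If $x\not\le y$, then the forest $y'$ below any $a$-node of $y$ satisfies $x'\not\le y'$. Replace each topmost $a$-node, together with its forest $y'$, by a leaf with entry $\rho_{x'}(y')$. Renumber the remaining $k-1$ labels. This does not increase the size.

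A map between two resulting forests sends new leaves to new leaves. By induction it extends to the forests that these leaves replace, which proves claim 1. The ordinal $o(E)$ is a fixed point of $\varphi_{k-1}$, and it exceeds both $o(E')$ and $o(E/x')$. Hence
$$o(E/x)=\varphi_{k-1}\big((o(E')\oplus o(E/x'))+1\big)<o(E).$$
Finally, $\#(E/x)=\#E+\#(E/x')\le\#E\cdot|x|$. ∎

### B.2 Descending Sequences

Define a norm by $\|0\|=0$ and, for a normal form with equal summands collected,
$$\Big\|\sum_i\varphi_{k_i}(\beta_i)\cdot c_i\Big\|=\max_i\max\{c_i,\ k_i+1,\ \|\beta_i\|+1\}.$$
We have $\|\alpha\oplus\beta\|\le\|\alpha\|+\|\beta\|$ and $\|\varphi_k(\beta+1)\|\le\|\beta\|+k+2$. So $\|o(E)\|\le(k+2)\,\#E$ whenever all indices in $E$ are at most $k$.

**Lemma 12.** *If $\lambda\le\Lambda$ is a limit, $\beta<\lambda$ and $\|\beta\|\le x$, then $\beta<\lambda[x]$.*

*Proof.* We use induction on $\lambda$. Three cases are immediate.

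- If $\lambda=\Lambda$, then $\beta$ involves only functions $\varphi_j$ with $j<x$, so $\beta<\varphi_x(0)$.
- If $\lambda=\gamma+\pi$ with $\gamma>0$, then either $\beta<\gamma$, or $\beta=\gamma+\beta'$ with $\beta'<\pi$ and $\|\beta'\|\le x$. In the latter case the induction hypothesis applies to $\pi$.
- If $\lambda=\omega^{\delta+1}$, then $\omega^\delta$ occurs at most $x$ times in $\beta$.

In the two remaining cases $\lambda[x]$ is a power of $\omega$. It then suffices to bound each summand $\pi=\varphi_j(\xi)$ of $\beta$, where $\|\xi\|<x$.

Let $\lambda=\varphi_k(\delta)$ with $\delta<\lambda$ a limit. We use a side induction on $\beta$.

- If $j<k$, then $\xi<\lambda[x]$ by the side induction. As $\lambda[x]$ is a fixed point of $\varphi_j$, we get $\pi<\lambda[x]$.
- If $j=k$, then $\xi<\delta$, so $\xi<\delta[x]$ and $\pi<\lambda[x]$.
- If $j>k$, then $\pi=\varphi_k(\pi)$. So $\pi<\delta$, hence $\pi<\delta[x]$ and $\pi<\lambda[x]$.

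Let $\lambda=\varphi_k(\delta)$ with $k>0$ and $\delta$ zero or a successor. Then $\lambda[x]=\varphi_{k-1}^{x+1}(\mu)$, where $\mu=0$ or $\mu=\varphi_k(\delta-1)+1$, respectively. We use a side induction on $x$. For $x=0$ we have $\beta=0$. Otherwise:

- If $j\ge k$, then $\pi$ is a value of $\varphi_k$ below $\lambda$, so $\pi<\mu\le\lambda[x]$.
- If $j<k$, then $\xi<\lambda[x-1]$, so $\pi\le\varphi_{k-1}(\xi)<\lambda[x]$. ∎

**Lemma 13.** *If $\Lambda\ge\alpha>\beta_0>\dots>\beta_{l-1}$ and $\|\beta_j\|\le x+j$, then $x+l\le H^\alpha(x)$.*

*Proof.* We use induction on $\alpha$. The case $l=0$ is clear. If $\alpha$ is a limit, then $\beta_0<\alpha[x]$ by Lemma 12, and the induction hypothesis applies to $\alpha[x]$. If $\alpha=\gamma+1$, apply it to $\gamma>\beta_1>\dots>\beta_{l-1}$ and $x+1$. ∎

*Proof of Proposition 5.* We may assume that $g$ is monotone. Let $k=g(n)$ and $E_0=\mathrm{For}_k(\emptyset)$, where $\emptyset$ is the empty expression. Apply Lemma 11 to $t_0$. The images of $t_1,\dots,t_m$ form a bad sequence in $E_1=E_0/t_0$, and their sizes have not increased. Repeating this gives expressions $E_0,\dots,E_m$ with
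$$\#E_i\le\prod_{j<i}(1+g(n+j)).$$
The ordinals $\alpha_i=o(E_i)$ descend strictly. They satisfy $\|\alpha_i\|+3\le g'(n+i)$ for a monotone elementary $g'\ge g$ that depends only on $g$.

The function $F_3$ eventually dominates every elementary function. Choose $d$ with $F_3(y)\ge g'(y)$ for all $y\ge d$. Put
$$x_0=p(n):=g'(n)+n+d+3,\qquad x_{i+1}=F_3(x_i).$$
By induction, $x_i>n+i+d$ and $x_i\ge g'(n+i)$.

It remains to slow the descent down. For $x\ge3$, evaluate $F_3(x)=H^{\omega^3}(x)$, and let $\gamma^x_0>\gamma^x_1>\cdots$ be the ordinals reached by the successor steps. There are $F_3(x)-x$ of them, all below $\omega^3$. The coefficients of $\gamma^x_j$ are at most $x+j$, so $\|\gamma_j^x\|\le x+j$.

List the ordinals
$$\omega^3\cdot\alpha_i+\gamma^{x_i}_j\qquad(0\le i\le m,\quad 0\le j<x_{i+1}-x_i)$$
in lexicographic order of $(i,j)$. They descend strictly and lie below $\Lambda$. Multiplication by $\omega^3$ on the left changes only the summands with finite exponent, so it raises the norm by at most 3. The ordinal with index $(i,j)$ therefore has norm at most $x_i+j$, and it occupies position $x_i-x_0+j$ in the list. Lemma 13 gives $x_{m+1}\le H^\Lambda(x_0)$. Hence $g(n+m)\le x_{m+1}\le F_\Lambda(p(n))$. ∎

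## C Finding and Building Trees

We prove Lemma 8. For a node $s$ of $e$, let $a_s$ be its label and $e_s$ the subtree rooted at $s$. Counter instructions do not write to the registers used below. Interleaving them can only enlarge these registers in a run, and it leaves them unchanged in the tree runs we construct.

**Matching.** We evaluate $e$ from the leaves upwards. This needs one set of points for each node of $e$, but there are only finitely many registers. We therefore keep all these sets in one register $Z$ and distinguish them by addresses.

Choose distinct words $z_s\in\{\mathsf x,\mathsf y\}^{L}$ for the nodes $s$, where $L=|e|$. For a word $z=z(1)\cdots z(L)$, the set $\langle z\rangle Z:=\langle z(1)\rangle\cdots\langle z(L)\rangle Z$ can be computed in a scratch register by $L+1$ assignments from a fixed finite set. The sequence $\mathrm{match}(e)$ is obtained by unrolling the following loops.

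```
Z := ∅
for each node s of e, children before parents:
    A := S
    for each child s' of s:   A := A ∩ <z_s'>Z
    A := <a_s>A
    push the letters of z_s on A, from first to last
    Z := Z ∪ A
P := O ∩ <z_root>Z
```

*Arbitrary runs.* Let $h$ witness that $S$ contains $e$. Let $u_s$ be the image of the parent of $s$, or $r$ if $s$ is the root. We show that $u_s\in\langle z_s\rangle Z$ from the moment $s$ has been processed.

By induction, $h(s)\in S$ lies in $\langle z_{s'}\rangle Z$ for every child $s'$. So $h(s)$ survives the intersections, and the next assignment puts $u_s$ into $A$. The pushes create a chain from $u_s$ that spells $z_s$ and ends in $A$, and hence in $Z$. For the root of $e$ this gives $r\in P$.

*The prepared tree.* Let $M_s$ be the set of main nodes $u$ such that $e_s$ maps into the part of $S$ strictly below $u$. This set is closed under ancestors. We maintain the invariant that $Z$ is the union, over all processed nodes $s$, of the sets
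$$M_s\cup\{(u,z):u\in M_s,\ z\text{ a non-empty prefix of }z_s\}.$$

A chain of address nodes lies within a single binary tree. All addresses have length $L$, so none is a subsequence of a prefix of another. Consequently, for a processed node $s'$, a main node belongs to $\langle z_{s'}\rangle Z$ exactly if it belongs to $M_{s'}$.

When $s$ is processed, the intersections therefore give $A=S\cap\bigcap_{s'}M_{s'}$, and the next assignment gives $A=M_s$. We execute the push of the $k$-th letter by adding the nodes $(u,z_s(1)\cdots z_s(k))$ for $u\in M_s$. This is a legal push, it keeps $A$ closed under ancestors, and it restores the invariant. At the end, $P=\{r\}\cap M_{\rm root}$, as required.

**Building.** This is a depth-first traversal in which $P$ marks the current path. The sequence $\mathrm{build}(e)$ is $T:=T\cup P$ followed by $\mathrm{visit}(\text{root})$, where $\mathrm{visit}(s)$ is as follows.

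```
push_{a_s} P;   T := T ∪ P
visit(s') for each child s' of s
P := <a_s>P
```

*Arbitrary runs.* We show the following by induction on $e_s$. If $u\in P$ before $\mathrm{visit}(s)$, then afterwards $u\in P$, and $e_s$ maps into $T$ with its root at a $\prec$-successor of $u$.

The push provides an $a_s$-point $v\in P$ with $u\prec v$, and $v$ enters $T$. By induction, the visit of each child puts its subtree into $T$ below $v$ and ends with $v\in P$. The last assignment then puts $u$ back into $P$. Taking $u=r$ proves the claim.

*The prepared tree.* If $P=\emptyset$, all pushes can leave $P$ empty, and nothing is added to $T$. If $P=\{r\}$, let the push in $\mathrm{visit}(s)$ add the node $s$ of the copy of $e$. Then $P$ is always the path from $r$ to the current node, and the last assignment of $\mathrm{visit}(s)$ removes exactly $s$. So $T$ receives only $r$ and nodes of that copy. ∎
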